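\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}

\begin{document}

\title{Determinants of Dirichlet Laplacians on boxes and the dimensions
in which the cube is extremal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that on $n$-dimensional boxes of unit volume, the regularized
determinant of the Dirichlet Laplacian is either unbounded or has the cube
as its unique maximizer and only critical point. The second alternative
holds for $n=2,24,26,28$ and all $n\geq30$. This proves a conjecture of
Francesconi and Rowlett in the largest possible range, since they showed
that the determinant is unbounded in the other dimensions. We bound the
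deficit from below with an optimal constant. The same alternative is
established for the spectral zeta function at real points to the left of
its abscissa of convergence. As an application we find all dimensions in
which every box has negative Casimir energy. The proofs rest on a
differential inequality that links the zeta function at $s$ in dimension
$n$ to the zeta function at $s-1/2$ in dimension $n-1$.
\end{abstract}

\section{Introduction}

In their work on analytic torsion, Ray and Singer \cite{RS71} gave a meaning
to the product of the non-zero eigenvalues of a Laplacian by setting
\[
\det\Delta=e^{-\zeta'(0)},\qquad\zeta(s)=\sum_{j}\lambda_{j}^{-s}.
\]
Osgood, Phillips and Sarnak \cite{OPS88} found that this number tends to be
largest for the most symmetric geometry. For example, the hexagonal torus
maximizes it among flat two-dimensional tori of given area. Flat tori of
higher dimension were studied by Sarnak and Str\"ombergsson \cite{SS06}.
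Among rectangular tori of given volume the maximizer has equal sides in every
dimension, by the work of Montgomery \cite{M88} on theta functions, see also
\cite{F21,FR26}.

We are concerned with the boxes
\[
B=B(a)=(0,a_{1})\times\dots\times(0,a_{n})
\]
and with Dirichlet boundary conditions. We write $\zeta_{B}$ and
$\det\Delta_{B}$ for the zeta function and the determinant, $|B|$ for the
volume, and $Q_{n}$ for the unit cube. Aldana and Rowlett \cite{AR18} proved
that the square has the largest determinant among rectangles of unit area.
Francesconi and Rowlett recently showed that under Neumann conditions the
cube is the maximizer in all dimensions, and that the Dirichlet problem
behaves quite differently:

\begin{thm*}[{\cite[Theorem 1.3]{FR26}}]
For $3\leq n\leq23$ and for $n=25,27,29$, the Dirichlet determinant is
unbounded from above on $n$-dimensional boxes of unit volume.
\end{thm*}

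They also proved that some maximizing box exists when $n\geq40$, and, partly
by interval arithmetic, that the cube is a strict local maximum for even $n$
and for odd $n\geq25$ \cite[Theorems 1.4 and 1.5]{FR26}. They conjectured
that the cube is the global maximizer in high dimensions. As far as we know,
the maximizer had not been identified for any $n>2$.

Our first aim is to prove this conjecture and to settle all the dimensions
left open. Let
\[
\mathcal{N}=\{2,24,26,28\}\cup\{n\in\mathbb{Z}:n\geq30\}.
\]
These are exactly the integers $n\geq2$ that do not appear in the theorem
just quoted.

\begin{thm}
\label{thm:main}Let $n\in\mathcal{N}$. Every $n$-dimensional box $B$ of unit
volume satisfies
\[
\det\Delta_{B}\leq\det\Delta_{Q_{n}},
\]
with equality only for the cube. The determinant has no other critical point
on the set of boxes of unit volume.
\end{thm}

The deficit is controlled by a zeta value of the cube of one dimension less:

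\begin{thm}
\label{thm:stability}Let $n\in\mathcal{N}$. Then
$\kappa_{n}=-\zeta_{Q_{n-1}}(-1/2)$ is positive, and every box $B=B(a)$ of
unit volume satisfies
\[
\log\frac{\det\Delta_{Q_{n}}}{\det\Delta_{B}}\geq\kappa_{n}
\sum_{i:\,a_{i}>1}\left(a_{i}^{n/(n-1)}-n\,a_{i}^{1/(n-1)}+n-1\right).
\]
The constant $\kappa_{n}$ cannot be replaced by a larger one.
\end{thm}

Each term of the sum is positive by Bernoulli's inequality.

Our second aim is to explain why there is no dimension in which a box other
than the cube is the maximizer. The reason is not special to the point $s=0$.
Put
\[
\xi_{B}(s)=\Gamma(s)\zeta_{B}(s).
\]
We will see that this function is holomorphic except at $s=0,1/2,1,\dots,n/2$.

\begin{thm}
\label{thm:dichotomy}Let $n\geq2$ and let $s<n/2$ be real and different from
these poles. If
\begin{equation}
\xi_{Q_{p}}\left(s-\frac{n-p}{2}\right)\geq0\qquad\text{for }p=1,\dots,n-1,
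\label{eq:criterion}
\end{equation}
then, on $n$-dimensional boxes of unit volume, the cube is the unique
minimizer and the only critical point of $B\mapsto\xi_{B}(s)$. If
(\ref{eq:criterion}) fails, then this function is unbounded from below. The
same statements hold for $s=0$ with $\zeta_{B}'(0)$ in place of $\xi_{B}(s)$.
\end{thm}

Thus an optimization problem in $n-1$ variables is decided by the signs of
$n-1$ numbers attached to cubes. No numerical estimate enters the proof of
this theorem. Together with the existence result in \cite{FR26} it already
gives Theorem \ref{thm:main} for $n\geq40$. We will instead check
(\ref{eq:criterion}) directly, by an estimate that can be done by hand and
that covers all of $\mathcal{N}$. Here are some other cases:

\begin{cor}
\label{cor:ranges}Let $n\geq2$. The cube is the unique minimizer of
$\xi_{B}(s)$ among $n$-dimensional boxes of unit volume in each of the
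following situations:
\begin{enumerate}
\item $s<0$ and $n\in\mathcal{N}$;
\item $s\leq-1/2$ and $n-2s\geq24$;
\item $n/2-1<s<(n-1)/2$.
\end{enumerate}
For $(n-1)/2<s<n/2$ the function is unbounded from below.
\end{cor}

Our last aim concerns the Casimir energy
\[
E(B)=\frac{1}{2}\zeta_{B}(-1/2)
\]
of a massless scalar field with Dirichlet conditions. That its sign depends
on the shape of the box and on the dimension was observed by Ambj{\o}rn and
Wolfram \cite{AW83}. Caruso, Neto, Svaiter and Svaiter \cite{CNSS91}
considered cavities whose sides are either equal or infinitely long, and
located numerically the dimensions at which the sign changes. For unequal
sides see \cite{LCLZ97}. We can treat all shapes at once:

\begin{thm}
\label{thm:casimir}For $d\geq23$, every $d$-dimensional box satisfies
\[
E(B)\leq E(Q_{d})\,|B|^{-1/d},
\]
with equality only for cubes. The Casimir energy of every $d$-dimensional box
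is negative if and only if $d\in\{1,23,25,27\}$ or $d\geq29$.
\end{thm}

The theorem of Francesconi and Rowlett quoted above is used for the ``only
if'' part of this statement. None of our other proofs depends on it.

\subsection*{Comments on the proof.}

The zeta function of a Neumann box is a sum of zeta functions of tori with
positive coefficients, and Montgomery's theorem can be applied to each term.
For a Dirichlet box the coefficients alternate in sign
\cite[Section 2]{FR26}, so we proceed differently.

\textbf{Descent in the dimension.} We shorten a long side and lengthen a
shortest one, keeping the volume fixed. This is the usual way of testing for
Schur convexity \cite{MOA11}. The new point is that the resulting derivative
of $\xi_{B}(s)$ is bounded by an expression in $\xi_{B'}(s-1/2)$, where $B'$
is the box with the long side deleted. The bound is an equality for the
polynomial part of the heat trace, and therefore it survives the analytic
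continuation. The number $n-2s$ is the same for $(B,s)$ and $(B',s-1/2)$, and
we can argue by induction on $n$.

\textbf{The signs for cubes.} For $s=0$, the numbers in (\ref{eq:criterion})
are negative multiples of the energy densities of the cavities in
\cite{AW83,CNSS91}. Their expression as theta integrals, and their sign for
odd $p$, are essentially in \cite{CNSS91}. The role of the Casimir energy in
the degeneration of the determinant was pointed out in \cite{FR26}.

\section{Zeta functions of boxes\label{sec:zeta}}

The Dirichlet eigenvalues of $B(a)$ are
$\pi^{2}(k_{1}^{2}/a_{1}^{2}+\dots+k_{n}^{2}/a_{n}^{2})$ with integers
$k_{i}\geq1$. For $x>0$ let
\begin{equation}
T(x)=2\sum_{k\geq1}e^{-\pi k^{2}/x^{2}}
=x-1+2x\sum_{k\geq1}e^{-\pi k^{2}x^{2}},\label{eq:T}
\end{equation}
where the second equality is Poisson summation. Put
\[
P_{a}(r)=\prod_{i=1}^{n}T(a_{i}r),\qquad
W_{a}(r)=\prod_{i=1}^{n}(a_{i}r-1)=\sum_{k=0}^{n}c_{k}(a)r^{k}.
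\]
The heat trace of $B(a)$ at the time $t=1/(\pi r^{2})$ equals
$2^{-n}P_{a}(r)$.

We continue the Mellin transform by the standard splitting, as is also done
in \cite{FR26}. Define
\begin{equation}
F(a;m)=\int_{0}^{1}P_{a}(r)r^{m-1}dr
+\int_{1}^{\infty}\left(P_{a}(r)-W_{a}(r)\right)r^{m-1}dr
-\sum_{k=0}^{n}\frac{c_{k}(a)}{m+k}.\label{eq:F}
\end{equation}
By (\ref{eq:T}), the function $P_{a}$ decays faster than any power as
$r\rightarrow0$, and so does $P_{a}-W_{a}$ as $r\rightarrow\infty$. The same
is true of their derivatives in $a$, locally uniformly in $a$. So the two
integrals are entire in $m$ and smooth in $a$, and may be differentiated
under the integral sign.

For $\operatorname{Re}m<-n$ the last term of (\ref{eq:F}), with its sign, is
$\int_{1}^{\infty}W_{a}(r)r^{m-1}dr$. Hence
\begin{equation}
F(a;m)=\int_{0}^{\infty}P_{a}(r)r^{m-1}dr\qquad(\operatorname{Re}m<-n).
\label{eq:Fconv}
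\end{equation}
Changing variables and continuing analytically, we get
\begin{equation}
\xi_{B(a)}(s)=2^{1-n}\pi^{-s}F(a;-2s).\label{eq:xiF}
\end{equation}
This confirms the location of the poles stated in the introduction. Let
$D_{i}=a_{i}\,\partial/\partial a_{i}$. From (\ref{eq:Fconv}) we also get, for
$c>0$ and $m\notin\{0,-1,\dots,-n\}$,
\begin{equation}
F(ca;m)=c^{-m}F(a;m),\qquad\sum_{i=1}^{n}D_{i}F(a;m)=-mF(a;m).
\label{eq:scaling}
\end{equation}

The pole at $m=0$ comes from the term $k=0$ of (\ref{eq:F}), and
$c_{0}=(-1)^{n}$ does not depend on $a$. We \emph{define} $F(a;0)$ by
(\ref{eq:F}) with this term omitted. Then
\[
F(a;m)=-\frac{(-1)^{n}}{m}+F(a;0)+O(m)
\]
as $m\rightarrow0$, and $D_{i}F(a;m)$ is holomorphic at $m=0$ with the value
$D_{i}F(a;0)$. Inserting this expansion in (\ref{eq:scaling}) gives
\begin{equation}
F(ca;0)=F(a;0)+(-1)^{n}\log c.\label{eq:scaling0}
\end{equation}
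Finally we use $1/\Gamma(s)=s+\gamma s^{2}+O(s^{3})$, where $\gamma$ is
Euler's constant, and $\Gamma(-1/2)=-2\sqrt{\pi}$ in (\ref{eq:xiF}). The
outcome is:

\begin{prop}
\label{prop:values}For an $n$-dimensional box $B=B(a)$,
\[
\zeta_{B}'(0)=2^{1-n}F(a;0)+\left(-\tfrac{1}{2}\right)^{n}(\gamma-\log\pi),
\qquad\zeta_{B}(-1/2)=-2^{-n}F(a;1).
\]
\end{prop}

For the cube of dimension $p$ we abbreviate
\[
J(p,m)=F(\underbrace{1,\dots,1}_{p};m).
\]

\textsc{Example.} For $p=1$ and $m>0$, formula (\ref{eq:F}) becomes
$J(1,m)=\int_{0}^{\infty}(T(r)-r+1)r^{m-1}dr$. Integrating the second series
in (\ref{eq:T}) termwise gives
\begin{equation}
J(1,m)=\pi^{-(m+1)/2}\,\Gamma\left(\frac{m+1}{2}\right)\zeta_{R}(m+1),
\label{eq:J1}
\end{equation}
where $\zeta_{R}$ is the Riemann zeta function. This holds for all
$m\neq0,-1$ by continuation. In particular $J(1,1)=\pi/6$, which gives the
familiar value $E(Q_{1})=-\pi/24$.

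\section{The heat trace of an interval\label{sec:interval}}

Everything in the next two sections comes from one property of $T$.

\begin{lem}
\label{lem:convex}For all $x>0$ we have $T''(x)>0$, and
\[
0<\frac{T(x)}{x}<T'(x)<1.
\]
\end{lem}

\begin{proof}
For $c\geq\pi$ we compute
\[
\left(e^{-c/x^{2}}\right)''=\frac{2c\,(2c-3x^{2})}{x^{6}}\,e^{-c/x^{2}},
\qquad\left(xe^{-cx^{2}}\right)''=2cx\,(2cx^{2}-3)\,e^{-cx^{2}}.
\]
The first expression is positive for $x\leq1$ and the second for $x\geq1$.
So $T''>0$ follows from the first series in (\ref{eq:T}) when $x\leq1$ and
from the second when $x\geq1$. The other inequalities follow from strict
convexity, since $T(x)\rightarrow0$ as $x\rightarrow0$ and
$T'(x)\rightarrow1$ as $x\rightarrow\infty$.
\end{proof}

Now consider
\begin{equation}
\Phi(x,y)=xT'(x)T(y)-yT'(y)T(x)-(x-y)\left(T(y)-yT'(y)\right).
\label{eq:Phi}
\end{equation}
It vanishes for $x=y$, and
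\[
\frac{\partial\Phi}{\partial x}(x,y)
=xT''(x)T(y)+\left(1-T'(x)\right)\left(yT'(y)-T(y)\right).
\]
Both terms are positive by the lemma.

Every term of (\ref{eq:Phi}) contains $T(y)$ or $T'(y)$, so $\Phi(xr,yr)$
decays rapidly as $r\rightarrow0$. If the function $T(x)$ is replaced by its
asymptote $x-1$, the right hand side of (\ref{eq:Phi}) becomes
\[
x(y-1)-y(x-1)+(x-y)=0.
\]
By (\ref{eq:T}) there is therefore rapid decay as $r\rightarrow\infty$ too.
We have shown:

\begin{lem}
\label{lem:Phi}Let $x>y>0$. Then $\Phi(x,y)>0$, and $\Phi(xr,yr)$ decays
faster than any power of $r$ both as $r\rightarrow0$ and as
$r\rightarrow\infty$.
\end{lem}

\section{Deleting a side\label{sec:deleting}}

We call a real number $m$ \emph{admissible in dimension $n$} if $m>-n$ and $m$
is not a negative integer. With $m=-2s$ these are the values considered in
Theorem \ref{thm:dichotomy}, including $s=0$. If $n\geq2$ and $m$ is
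admissible in dimension $n$, then $m+1$ is admissible in dimension $n-1$ and
is not zero.

Suppose that $a_{i}>a_{j}$. Let $a'$ be the vector $a$ with the entry $a_{i}$
deleted, where the other entries keep their indices. Put $x=a_{i}r$,
$y=a_{j}r$ and
\[
R(r)=\prod_{k\neq i,j}T(a_{k}r),
\]
with $R=1$ if $n=2$. Then
\begin{align*}
(D_{i}-D_{j})P_{a}(r) & =\left(xT'(x)T(y)-yT'(y)T(x)\right)R(r),\\
(1-D_{j})P_{a'}(r) & =\left(T(y)-yT'(y)\right)R(r).
\end{align*}
By the definition of $\Phi$ this says that
\[
(D_{i}-D_{j})P_{a}(r)=(a_{i}-a_{j})\,r\,(1-D_{j})P_{a'}(r)
+\Phi(a_{i}r,a_{j}r)R(r).
\]
We multiply by $r^{m-1}$ and integrate. For $\operatorname{Re}m<-n$, formula
(\ref{eq:Fconv}) applies in both dimensions and gives
\begin{equation}
(D_{i}-D_{j})F(a;m)=(a_{i}-a_{j})(1-D_{j})F(a';m+1)
+\int_{0}^{\infty}\Phi(a_{i}r,a_{j}r)R(r)r^{m-1}dr.\label{eq:identity}
\end{equation}
By Lemma \ref{lem:Phi} the last integral converges for every complex $m$,
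defines an entire function, and is positive for real $m$. The other two terms
are meromorphic in $m$ and holomorphic at every admissible $m$, including
$m=0$. So (\ref{eq:identity}) holds at these points, and we arrive at:

\begin{prop}
\label{prop:transfer}Let $n\geq2$, let $m$ be admissible in dimension $n$, and
let $a_{i}>a_{j}$. Then
\[
(D_{i}-D_{j})F(a;m)>(a_{i}-a_{j})(1-D_{j})F(a';m+1).
\]
\end{prop}

\section{Extremality of the cube\label{sec:induction}}

Write $N=n+m$, which is positive for admissible $m$. By (\ref{eq:xiF}), the
condition (\ref{eq:criterion}) with $m=-2s$ reads
\begin{equation}
J(p,N-p)\geq0\qquad\text{for }p=1,\dots,n-1.\label{eq:criterionJ}
\end{equation}

\begin{prop}
\label{prop:induction}Let $n\geq1$, let $m$ be admissible in dimension $n$,
and assume (\ref{eq:criterionJ}).
\begin{enumerate}
\item[(i)] If $a_{j}$ is a smallest entry of $a$ and $a_{i}>a_{j}$, then
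\[
(D_{i}-D_{j})F(a;m)>\frac{N}{n-1}\,(a_{i}-a_{j})\,J(n-1,m+1)\,
|B(a')|^{-(m+1)/(n-1)}\geq0.
\]
\item[(ii)] If $|B(a)|=1$ and $a\neq(1,\dots,1)$, then $F(a;m)>J(n,m)$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $n$. Both statements are vacuous for $n=1$. Let $n\geq2$.
The pair $(n-1,m+1)$ has the same value of $N$ and satisfies the hypotheses,
so (i) and (ii) hold for it.

We prove (i). The entry $a_{j}$ is also a smallest entry of $a'$. Therefore
\[
D_{j}F(a';m+1)\leq D_{k}F(a';m+1)\qquad\text{for all }k\neq i.
\]
This follows from the induction hypothesis (i) if $a_{k}>a_{j}$, and from the
symmetry of $F$ in the side lengths if $a_{k}=a_{j}$. We average over $k$.
Since $m+1\neq0$, we may use (\ref{eq:scaling}), and we find
\[
D_{j}F(a';m+1)\leq-\frac{m+1}{n-1}F(a';m+1).
\]
It follows that
\[
(1-D_{j})F(a';m+1)\geq\frac{N}{n-1}F(a';m+1)
\geq\frac{N}{n-1}\,J(n-1,m+1)\,|B(a')|^{-(m+1)/(n-1)}.
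\]
In the second step we used $N>0$, the induction hypothesis (ii), and scaling.
The right hand side is non-negative by the case $p=n-1$ of
(\ref{eq:criterionJ}). Proposition \ref{prop:transfer} now gives (i).

For (ii) we deform $B(a)$ to the cube. Choose $i$ with $a_{i}>1$. Let $S$
denote the set of indices of the currently shortest sides. Decrease
$\log a_{i}$ at unit speed, and increase $\log a_{j}$ at speed $1/|S|$ for
each $j\in S$. The volume stays equal to one. As long as $a_{i}>1$, the
shortest sides are therefore shorter than $1$, and in particular $i\notin S$.
The set $S$ can only grow, so the path is piecewise smooth. Along it,
$F(a;m)$ decreases at the rate
\begin{equation}
\frac{1}{|S|}\sum_{j\in S}(D_{i}-D_{j})F(a;m),\label{eq:rate}
\end{equation}
which is positive by (i).

We stop when $a_{i}=1$. No side has been raised above $1$, and the other sides
longer than $1$ have not moved. We repeat the procedure for each of them. At
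the end all sides are at most $1$ and their product is $1$, so we have reached
the cube.
\end{proof}

At a critical point on the set $|B(a)|=1$ all the numbers $D_{i}F(a;m)$ are
equal. By (i) this can happen only at the cube, which is critical by symmetry.
In view of (\ref{eq:xiF}) and Proposition \ref{prop:values}, the first half of
Theorem \ref{thm:dichotomy} is proved.

\section{Asymptotics for degenerating boxes\label{sec:degenerate}}

Let $m$ be admissible in dimension $n$ and let $1\leq p\leq n-1$. Let $a(L)$
have $p$ entries equal to $1$ and $n-p$ entries equal to $L\geq1$. We multiply
the three terms of (\ref{eq:F}) by $L^{p-n}$ and let $L\rightarrow\infty$.

We have $T(Lr)/L\rightarrow r$, and $T(Lr)/L<r$ by Lemma \ref{lem:convex}. So
\[
L^{p-n}P_{a(L)}(r)\rightarrow T(r)^{p}r^{n-p},
\]
and the limit is also a majorant. For $r\geq1$ we have
\[
L^{p-n}\left(P_{a(L)}(r)-W_{a(L)}(r)\right)\rightarrow
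\left(T(r)^{p}-(r-1)^{p}\right)r^{n-p},
\]
and by (\ref{eq:T}) the left hand side is $O(r^{n}e^{-\pi r^{2}})$ uniformly
in $L$. Dominated convergence thus applies to both integrals. The coefficients
of the polynomial
\[
L^{p-n}W_{a(L)}(r)=(r-1)^{p}(r-1/L)^{n-p}
\]
converge to those of $(r-1)^{p}r^{n-p}$. The latter has no constant term, so
the omission of $k=0$ when $m=0$ does not affect the limit. Altogether
\[
L^{p-n}F(a(L);m)\rightarrow J(p,N-p).
\]

The vector $b(L)=L^{-(n-p)/n}a(L)$ describes a box of unit volume. Using
(\ref{eq:scaling}), or (\ref{eq:scaling0}) if $m=0$, we conclude that
\begin{equation}
F(b(L);m)=\left(J(p,N-p)+o(1)\right)L^{(n-p)N/n}\label{eq:degenerate}
\end{equation}
as $L\rightarrow\infty$. Since $N>0$, this tends to $-\infty$ whenever
$J(p,N-p)<0$. The proof of Theorem \ref{thm:dichotomy} is complete.

\section{Signs of the zeta values of cubes\label{sec:signs}}

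For $m\notin\{0,-1,\dots,-p\}$ let
\[
\beta(p,m)=\frac{p!}{m(m+1)\cdots(m+p)}.
\]
When $m>0$ this is the beta integral $\int_{0}^{1}(1-r)^{p}r^{m-1}dr$. The sum
in (\ref{eq:F}) for the cube $Q_{p}$ therefore equals $(-1)^{p}\beta(p,m)$,
first for $m>0$ and then as a rational function of $m$. So
\begin{equation}
J(p,m)=\int_{0}^{1}T(r)^{p}r^{m-1}dr
+\int_{1}^{\infty}\left(T(r)^{p}-(r-1)^{p}\right)r^{m-1}dr
-(-1)^{p}\beta(p,m).\label{eq:J}
\end{equation}
Both integrals are positive for real $m$.

\subsection{Cases without cancellation}

If $p$ is odd and $m>0$, the last term of (\ref{eq:J}) contributes positively
as well. The same is true for any $p$ if $1<p+m<2$, because exactly $p-1$ of
the factors $m,m+1,\dots,m+p$ are then negative. This gives:

\begin{lem}
\label{lem:easy}We have $J(p,m)>0$ if $p$ is odd and $m>0$, and also if
$p\geq1$ and $1<p+m<2$.
\end{lem}

\subsection{The case of even $p$}

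Let $p\geq2$ be even and $m>0$. For $r\geq1$, formula (\ref{eq:T}) and the
binomial theorem give
\[
T(r)^{p}-(r-1)^{p}\geq2p\,re^{-\pi r^{2}}(r-1)^{p-1}.
\]
Dropping the first integral in (\ref{eq:J}), we get
\begin{equation}
J(p,m)+\beta(p,m)\geq2p\int_{1}^{\infty}g(r)\,dr,\qquad
g(r)=e^{-\pi r^{2}}(r-1)^{p-1}r^{m}.\label{eq:lower}
\end{equation}

To estimate this integral we pair points symmetrically about $r_{0}=1+u$,
where $u>0$ will be chosen shortly. For $|v|<1$, the inequality between the
arithmetic and geometric means gives
\begin{align*}
\frac{g(r_{0}+uv)+g(r_{0}-uv)}{2}
& \geq g(r_{0})\,e^{-\pi u^{2}v^{2}}(1-v^{2})^{(p-1)/2}
\left(1-\frac{u^{2}v^{2}}{r_{0}^{2}}\right)^{m/2}\\
& \geq g(r_{0})\,(1-v^{2})^{\alpha},
\end{align*}
where $\alpha=\pi u^{2}+(p+m-1)/2$. Here we used $e^{-v^{2}}\geq1-v^{2}$ and
$u<r_{0}$. The logarithmic convexity of the gamma function implies
$\Gamma(\alpha+3/2)^{2}\leq(\alpha+1)\Gamma(\alpha+1)^{2}$, so
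\[
\int_{-1}^{1}(1-v^{2})^{\alpha}dv
=\sqrt{\pi}\,\frac{\Gamma(\alpha+1)}{\Gamma(\alpha+3/2)}
\geq\sqrt{\frac{\pi}{\alpha+1}}.
\]
Restricting the integral in (\ref{eq:lower}) to $1<r<1+2u$, we obtain
\[
\int_{1}^{\infty}g(r)\,dr\geq u^{p}(1+u)^{m}e^{-\pi(1+u)^{2}}
\sqrt{\frac{2\pi}{p+m+1+2\pi u^{2}}}.
\]

We take $u=8/5$. Then $1+2\pi u^{2}<18$ and
$e^{\pi(1+u)^{2}}<e^{21.24}<1.7\cdot10^{9}$. Also $2\sqrt{2\pi}>5$. Dividing
(\ref{eq:lower}) by $\beta(p,m)$ now yields
\begin{equation}
\frac{J(p,m)}{\beta(p,m)}>\frac{\rho(p,m)}{3.4\cdot10^{8}}-1,
\label{eq:threshold}
\end{equation}
where
\[
\rho(p,m)=\frac{m(m+1)\cdots(m+p)}{(p-1)!}\cdot
\frac{(8/5)^{p}\,(13/5)^{m}}{\sqrt{p+m+18}}.
\]
The function $\rho$ is increasing in the real variable $m>0$ and in the
integer $p\geq1$, since each of its two factors is.

Only two of its values are needed. From $(8/5)^{22}>3\cdot10^{4}$ and
$(8/5)^{30}>1.3\cdot10^{6}$ we get
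\begin{align*}
\rho(22,2) & =\frac{24\cdot23\cdot22\cdot(8/5)^{22}\,(13/5)^{2}}{\sqrt{42}}
>3.7\cdot10^{8},\\
\rho(30,1) & =\frac{31\cdot30\cdot(8/5)^{30}\,(13/5)}{7}>4.4\cdot10^{8}.
\end{align*}
By monotonicity, the right hand side of (\ref{eq:threshold}) is positive for
$p\geq22$, $m\geq2$, and for $p\geq30$, $m\geq1$. For $2\leq p\leq22$ and
$m\geq24-p$ we have
\[
\rho(p,m)\geq\rho(p,24-p)=\frac{24\cdot23}{\sqrt{42}}\binom{22}{p-1}
\left(\frac{8}{5}\right)^{p}\left(\frac{13}{5}\right)^{24-p}\geq\rho(22,2),
\]
because in this range both the binomial coefficient and the product of the two
powers take their least value at $p=22$. We collect these cases:

\begin{lem}
\label{lem:even}Let $p\geq2$ be even. Then $J(p,m)>0$ if $m\geq2$ and
$p+m\geq24$, and also if $m\geq1$ and $p\geq30$.
\end{lem}

\section{The determinant and the Casimir energy\label{sec:conclusion}}

We first verify (\ref{eq:criterionJ}) in the dimensions of Theorem
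\ref{thm:main}.

\begin{lem}
\label{lem:N}If $n\in\mathcal{N}$ and $N\geq n$ is real, then $J(p,N-p)>0$ for
$p=1,\dots,n-1$.
\end{lem}

\begin{proof}
Lemma \ref{lem:easy} covers odd $p$, and in particular the case $n=2$. Let $p$
be even, so that $N\geq n\geq24$. If $p\leq n-2$, then $N-p\geq2$ and the first
case of Lemma \ref{lem:even} applies. If $p=n-1$, then $n$ is an odd element of
$\mathcal{N}$. Hence $p\geq30$ and the second case applies.
\end{proof}

Taking $N=n$, we see that (\ref{eq:criterion}) holds at $s=0$ for every
$n\in\mathcal{N}$. Since $\log\det\Delta_{B}=-\zeta_{B}'(0)$, Theorem
\ref{thm:main} follows from Theorem \ref{thm:dichotomy}.

\begin{proof}[Proof of Theorem \ref{thm:stability}]
By Proposition \ref{prop:values} and Lemma \ref{lem:N},
\[
\kappa_{n}=2^{1-n}J(n-1,1)>0,\qquad
\log\frac{\det\Delta_{Q_{n}}}{\det\Delta_{B}}
=2^{1-n}\left(F(a;0)-J(n,0)\right).
\]
We follow the deformation in the proof of Proposition \ref{prop:induction},
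with $m=0$. When the side being shortened has length $x>1$, the shortest sides
are shorter than $1$ and $|B(a')|=1/x$. By part (i) of that proposition, the
rate (\ref{eq:rate}) is at least
\[
\frac{n}{n-1}\,J(n-1,1)\,(x-1)\,x^{1/(n-1)}.
\]
Time along the path is measured by $dx/x$, and
\[
\frac{n}{n-1}\int_{1}^{a_{i}}(x-1)\,x^{1/(n-1)}\frac{dx}{x}
=a_{i}^{n/(n-1)}-n\,a_{i}^{1/(n-1)}+n-1.
\]
Summing over the sides longer than $1$ gives the inequality.

For the optimality, take the boxes $b(L)$ of section \ref{sec:degenerate} with
$p=n-1$. They have one side longer than $1$, of length $L^{(n-1)/n}$, so the
sum in the theorem is asymptotic to $L$. By (\ref{eq:degenerate}) the left
hand side is asymptotic to $\kappa_{n}L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ranges}]
We check (\ref{eq:criterionJ}) with $N=n-2s$. The first case is Lemma
\ref{lem:N}. In the second case $N\geq24$ and $N-p\geq2$ for all $p\leq n-1$,
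so Lemmas \ref{lem:easy} and \ref{lem:even} apply. In the third case $1<N<2$,
and Lemma \ref{lem:easy} applies. Finally, if $(n-1)/2<s<n/2$, then $0<N<1$.
The Riemann zeta function is negative on this interval, so $J(1,N-1)<0$ by
(\ref{eq:J1}) and the criterion fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:casimir}]
In dimension $d$ we have
\[
E(B)=-\frac{\xi_{B}(-1/2)}{4\sqrt{\pi}}=-2^{-d-1}F(a;1).
\]
The inequality and its equality case follow from the second case of Corollary
\ref{cor:ranges} and from (\ref{eq:scaling}).

By Lemmas \ref{lem:easy} and \ref{lem:even}, we have $E(Q_{d})<0$ if $d$ is odd
or $d\geq30$. So every box has negative energy when $d\in\{23,25,27\}$ or
$d\geq29$. This is also true for $d=1$, where every box is a cube.

For any other $d$, the integer $n=d+1$ is not in $\mathcal{N}$. By the theorem
of Francesconi and Rowlett, $\zeta_{B}'(0)$ is then unbounded from below on
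$n$-dimensional boxes of unit volume. Theorem \ref{thm:dichotomy} shows that
$J(p,d+1-p)<0$ for some $p\leq d$. If $p=d$, the cube $Q_{d}$ has positive
energy. If $p<d$, we apply (\ref{eq:degenerate}) in dimension $d$ with $m=1$,
and find that the boxes $b(L)$ have positive energy for large $L$.
\end{proof}

\end{document}
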